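\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\Sg}{\mathrm{Sg}}
\newcommand{\dint}{\textup{d}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bu{\mathbf{u}}
\def\bn{\mathbf{n}}
\def\be{\mathbf{e}}
\def\cI{\mathcal{I}}
\def\cE{\mathcal{E}}

\begin{document}

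\title{Sharp bounds in Sylvester's four point problem for ball-convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 52A22, 60D05; Secondary: 52A10, 52A40}
\keywords{Sylvester's four point problem, ball-convexity, moment of inertia,
Steiner symmetrisation, affine surface area}

\begin{abstract}
    We determine the range of the probability that four uniform random points in
    a planar $R$-ball-convex body are all vertices of their $R$-ball-convex hull.

    Among bodies of given area, the disc is the unique maximiser. This proves a
    conjecture of Bak\'o-Szab\'o, Besau and Fodor. Among all $R$-ball-convex
    bodies, the minimum is $5-\frac{93}{2\pi^2}$ and only the disc of radius $R$
    attains it, which answers a question of the same authors.

    We also extend the isoperimetric inequality for the ball-convex analogue of
    affine surface area from the plane to every dimension, with its equality case.
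\end{abstract}

\maketitle

\section{Introduction and Main Results}

For a convex body $K\subset\RR^2$, let $p_{4,4}(K)$ be the probability that four
independent uniform random points of $K$ are in convex position. Sylvester's
problem of finding the extremal values of $p_{4,4}$ was solved by Blaschke
\cite{Bla}, who proved that
\begin{equation}\label{eqn:blaschke}
    \frac23\leq p_{4,4}(K)\leq p_{4,4}(B^2)=1-\frac{35}{12\pi^2},
\end{equation}
with equality on the left only for triangles and on the right only for ellipses.
Here $B^d$ denotes the Euclidean unit ball of $\RR^d$.

Bak\'o-Szab\'o, Besau and Fodor \cite{BBF} recently carried the problem over to
ball-convexity. The \emph{$R$-ball-convex hull} $\conv_R(X)$ of $X\subset\RR^d$ is
the intersection of the closed balls of radius $R$ that contain $X$, and a convex
body is \emph{$R$-ball-convex} if it equals its hull; see \cite{BLNP,AAF1} for the
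general theory. For such a body $K\subset\RR^2$, let $p_{4,4}^R(K)$ be the
probability that none of four independent uniform random points of $K$ lies in the
$R$-ball-convex hull of the other three. This quantity is not affine invariant, and
it depends on the size of $K$ relative to $R$. In \cite{BBF} it is expressed through
$p_{4,4}(K)$ and the law of the distance of two random points, and it is computed
for discs.

In this paper, we prove the counterpart of both halves of \eqref{eqn:blaschke}. For
$K\subset\RR^d$ we write $r_K$ for the radius of a ball with the volume of $K$.

\subsection{The extremisers of the Sylvester probability}

It is conjectured in \cite[Conj.~7.3]{BBF} that the disc is the unique maximiser of
$p_{4,4}^R$ at given area. This is proved in \cite[Thm.~1.5]{BBF} under the
hypothesis $(\diam K)^3\leq\frac8\pi\vol_2(K)R$, and in \cite[Prop.~7.6]{BBF} under
a weaker one, which still fails for every intersection of two distinct discs of
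radius $R$. Our first result needs no such hypothesis.

\begin{theorem}[the maximiser at given area]\label{thm:max}
    Let $K\subset\RR^2$ be an $R$-ball-convex body. Then
    \begin{equation*}
        p_{4,4}^R(r_KB^2)-p_{4,4}^R(K)\;\geq\;p_{4,4}(B^2)-p_{4,4}(K)\;\geq\;0,
    \end{equation*}
    and the first inequality is strict unless $K$ is a disc.
\end{theorem}

Since $\rho$-ball-convex bodies are $R$-ball-convex for $\rho\leq R$, this is the
conjecture in its whole range. The opposite extreme is the subject of
\cite[Question~8.2]{BBF}, which asks whether the largest admissible disc is the
minimiser. We show that it is.

\begin{theorem}[the range of $p_{4,4}^R$]\label{thm:min}
    Let $K\subset\RR^2$ be an $R$-ball-convex body. Then
    \begin{equation*}
        5-\frac{93}{2\pi^2}\;\leq\;p_{4,4}^R(K)\;<\;1-\frac{35}{12\pi^2},
    \end{equation*}
    with equality on the left if and only if $K$ is a disc of radius $R$. Every
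    value in this interval is attained.
\end{theorem}

By Theorem~\ref{thm:max}, the minimiser in Theorem~\ref{thm:min} is a limit of
maximisers, so symmetrisation works against us. We therefore bound from above how
much $p_{4,4}^R$ can gain under symmetrisation. The bound is in terms of the moment
of inertia, which we show to be largest, at given area, for the intersection of two
discs of radius $R$. The minimiser of $p_{4,4}^R$ at a \emph{given} area is not
determined here, see Section~\ref{sec:discussion}.

\subsection{Isoperimetric inequality for the ball-convex analogue of affine surface area}

For an $R$-ball-convex body $K\subset\RR^d$ with generalised principal curvatures
$\kappa_i$, Sch\"utt, Werner and Yalikun \cite{SWY} introduced
\begin{equation*}
    \as^R(K):=\int_{\partial K}\prod_{i=1}^{d-1}
    \bigl(\kappa_i(K,\bx)-R^{-1}\bigr)^{\frac1{d+1}}\,\dint\bx .
\end{equation*}
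Artstein-Avidan and Chor \cite{AAC} proved that, without a volume constraint,
$\as^R$ is maximal for the ball of radius $\frac{d}{d+1}R$. The sharp bound at given
area in the plane is due to Oliva, Werner and Yalikun \cite{OWY} and, for smooth
bodies, to \cite[Cor.~1.6]{BBF}. Both proofs use Steiner symmetrisation, which does
not preserve ball-convexity for $d\geq3$ \cite{AAF2}, and that case is left open in
\cite[Sec.~7.3]{BBF}.

\begin{theorem}[isoperimetric inequality for $\as^R$]\label{thm:as}
    Let $d\geq2$ and let $K\subset\RR^d$ be an $R$-ball-convex body. Then
    $\as^R(K)\leq\as^R(r_KB^d)$, with equality if and only if $K$ is a ball.
\end{theorem}

\subsection{Outline of the paper}

Section~\ref{sec:background} states the results that we quote.
Theorem~\ref{thm:max} is proved in Section~\ref{sec:max}. In
Section~\ref{sec:inertia}, we establish two inequalities for the moment of inertia,
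from which Theorem~\ref{thm:min} is deduced in Section~\ref{sec:min}.
Section~\ref{sec:as} contains the proof of Theorem~\ref{thm:as}, and
Section~\ref{sec:discussion} describes what remains open. All decimal constants come
from evaluating explicit elementary functions at the points indicated.

\section{Background on $R$-ball-convexity}\label{sec:background}

All three theorems are invariant under simultaneous scaling of $K$ and $R$, so we
take $R=1$ from now on. We write $B^d(\bz,1)$ for the unit ball centred at $\bz$ and
$h_K$ for the support function of $K$, and refer to \cite{Sch} for standard
convexity. A $1$-ball-convex body $K$ is a Minkowski summand of $B^d$, and
$K\subset B^d(\bx-\bn,1)$ whenever $\bn$ is an outer unit normal at
$\bx\in\partial K$, see \cite{AAF1}. In particular, $r_K\leq1$, with equality only
for unit balls.

Let $d=2$. The \emph{ball-segment} $\Sg(t)$ is the $1$-ball-convex hull of two
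points at distance $2t\leq2$. It is the intersection of two unit discs with centres
at distance $2h(t)$, and has area $V(t)$, where
\begin{equation*}
    h(t):=\sqrt{1-t^2},\qquad V(t):=2\arcsin t-2t\,h(t),\qquad V'(t)=\frac{4t^2}{h(t)}.
\end{equation*}
Thus $V(t)=\frac43t^3+\frac25t^5+\cdots$ has non-negative Taylor coefficients.

For a planar convex body $K$, we abbreviate $A:=\vol_2(K)$ and $r:=r_K$, and let
$L_K$ be half the distance of two independent uniform random points of $K$. If $K$
is $1$-ball-convex, we define $\ell\in(0,1]$ by $V(\ell)=A$. Since $K$ contains the
ball-segment of any two of its points, and since $\Sg(\ell)$ lies in a disc of
radius $\ell$, we have
\begin{equation}\label{eqn:L-ell}
    L_K\leq\ell\qquad\text{and}\qquad r\leq\ell .
\end{equation}
By the Riesz rearrangement inequality \cite[Thm.~3.7]{LL}, see also \cite{Pfi},
\begin{equation}\label{eqn:riesz}
    \EE W(L_K)\geq\EE W(L_{rB^2})
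    \qquad\text{for every bounded non-decreasing $W$.}
\end{equation}

Our starting point is the following formula, see Theorem~1.2 and Section~7.4 of
\cite{BBF}. For every $1$-ball-convex body $K\subset\RR^2$,
\begin{equation}\label{eqn:gap}
    G(K):=p_{4,4}(K)-p_{4,4}^1(K)=\frac{1}{A^2}\,\EE\Psi_A(L_K),
\end{equation}
where
\begin{equation*}
    \Psi_A(t):=6AV(t)+48\,t\,h(t)V(t)+3V(t)^2-64t^4 .
\end{equation*}
For discs, inserting the three series of \cite[Prop.~6.1]{BBF} into \eqref{eqn:gap}
gives
\begin{equation}\label{eqn:series}
    G(rB^2)=\frac{768}{\pi^2}\sum_{k\geq1}(-1)^{k-1}c_kr^k,\qquad 0<r\leq1,
\end{equation}
with
\begin{equation*}
    c_k:=\begin{cases}
        \dfrac{(k+1)(k+3)}{k(k+2)^2(k+4)^2(k+6)}  & \text{for odd $k$},  \\[10pt]
        \dfrac{(k+5)^2}{(k+2)(k+4)^2(k+6)^2(k+8)} & \text{for even $k$}.
    \end{cases}
\end{equation*}
Finally, $p_{4,4}^1(B^2)=5-\frac{93}{2\pi^2}=0.2885\ldots$ by \cite[Thm.~1.3]{BBF},
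so that
\begin{equation*}
    G_0:=G(B^2)=\frac{523}{12\pi^2}-4=0.4159\ldots .
\end{equation*}

\section{The maximiser at given area}\label{sec:max}

In \cite{BBF}, inequality \eqref{eqn:riesz} is applied to $\Psi_A$ when this kernel
is increasing on the range of $L_K$. In general it is not. We show instead that on
$[r,\ell]$ it never falls back to the value $\Psi_A(r)$, which is enough.

\subsection{The kernel as a function of the area}

Define $\psi$ on $[0,1]$ and $a$ on $[0,\pi]$ by $a(0):=0$ and
\begin{equation*}
    \psi(t):=\tfrac43t^3-h(t)V(t),\qquad
    a\bigl(V(t)\bigr):=V(t)+\frac{2h(t)\psi(t)}{t^2}
    =\tfrac83\,t\,h(t)+\Bigl(3-\frac2{t^2}\Bigr)V(t).
\end{equation*}
The composition $a\circ V$ is the threshold function $A^1_{\min}$ of \cite{BBF}.
Differentiation gives $\Psi_A'=6V'\,(A-a\circ V)$, that is,
\begin{equation}\label{eqn:Psi-int}
    \Psi_A(t)=6\int_0^{V(t)}\bigl(A-a(v)\bigr)\,\dint v .
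\end{equation}

\begin{lemma}[concavity of the threshold]\label{lem:a}
    The function $a$ is increasing and concave, and
    \begin{equation}\label{eqn:tangents}
        v\leq a(v)\leq\min\Bigl\{\tfrac75v,\ 0.54+0.92v,\ \tfrac13(2\pi+v)\Bigr\}
        \qquad\text{for $0\leq v\leq\pi$.}
    \end{equation}
    Moreover, $a(v)\geq\frac43v$ for $0\leq v\leq V(\frac35)$.
\end{lemma}

\begin{proof}
    We have $\psi(0)=0$ and $\psi'=tV/h=\frac43t^4+\cdots$, a series with
    non-negative coefficients. Hence $\psi\geq0$, which gives $a(v)\geq v$, and
    $\psi(t)/t^5$ increases from $\frac4{15}$ to $\psi(1)=\frac43$. Furthermore,
    \begin{equation*}
        a'\bigl(V(t)\bigr)
        =\frac{h}{4t^2}\Bigl(\frac{4V}{t^3}-\frac{16-20t^2}{3h}\Bigr)
        =\frac53-\frac{\psi(t)}{t^5},
    \end{equation*}
    so $a'$ decreases from $\frac75$ to $\frac13$. Since $a(\pi)=\pi$, the first
    and third upper bounds are the tangents at $0$ and at $\pi$. At
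    $v=V(\frac{24}{25})=2.03640\ldots$ we find $a(v)=2.40673\ldots$ and
    $a'(v)=0.91921\ldots$, and this tangent lies below the second bound. The last
    claim follows by concavity from $V(\frac35)=0.32700\ldots$ and
    $a(V(\frac35))=0.44432\ldots$.
\end{proof}

\begin{lemma}\label{lem:midpoint}
    Let $0<r<1$, $A=\pi r^2$ and $\bar v:=\frac12(A+V(r))$. Then $a(\bar v)<A$.
\end{lemma}

\begin{proof}
    As a function of $y:=r^2$, the quantity $\bar v$ is convex, being a series in
    $y,y^{3/2},y^{5/2},\dotsc$ with non-negative coefficients. Let
    $\lambda_1,\lambda_2,\lambda_3$ be the three affine functions in
    \eqref{eqn:tangents}. Then each $F_i(y):=\pi y-\lambda_i(\bar v)$ is concave,
    and $F_1(0)=F_3(1)=0$. At $y=\frac12$ we have $\bar v=\frac{\pi-1}2<1.071$ and
    $\pi y>1.57$, so $F_1$ and $F_2$ are positive there. At $y=\frac{19}{20}$ we
    have $\bar v<2.62$ and $\pi y>2.98$, so $F_2$ and $F_3$ are positive there.
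    Hence $F_1>0$ on $(0,\frac12]$, $F_2>0$ on $[\frac12,\frac{19}{20}]$ and
    $F_3>0$ on $[\frac{19}{20},1)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:max}}

The second inequality is part of \eqref{eqn:blaschke}, and the first reads
$G(K)\geq G(rB^2)$. We may assume that $K$ is not a disc, so $r<1$. By
\eqref{eqn:L-ell} we have $V(r)\leq\bar v$. Thus Lemma~\ref{lem:midpoint} and
\eqref{eqn:Psi-int} show that $\Psi_A$ is strictly increasing on $[0,r]$. For
$r<t\leq\ell$ we have $V(t)\leq A$, and Jensen's inequality gives
\begin{align*}
    \Psi_A(t)-\Psi_A(r)
     & \geq6\bigl(V(t)-V(r)\bigr)\Bigl(A-a\Bigl(\frac{V(t)+V(r)}2\Bigr)\Bigr) \\
     & \geq6\bigl(V(t)-V(r)\bigr)\bigl(A-a(\bar v)\bigr)>0 .
\end{align*}
So $W(t):=\Psi_A(\min\{t,r\})$ is non-decreasing, equals $\Psi_A$ on $[0,r]$, and is
strictly smaller than $\Psi_A$ on $(r,\ell]$. By the equality case of the
isodiametric inequality, $\diam K>2r$, so $L_K\in(r,\ell]$ with positive
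probability. Therefore, by \eqref{eqn:riesz},
\begin{equation*}
    \EE\Psi_A(L_K)>\EE W(L_K)\geq\EE W(L_{rB^2})=\EE\Psi_A(L_{rB^2}),
\end{equation*}
and \eqref{eqn:gap} completes the proof. \qed

\section{Two inequalities for the moment of inertia}\label{sec:inertia}

For a convex body $K\subset\RR^2$ we set
\begin{equation*}
    I(K):=\min_{\bz\in\RR^2}\int_K\|\bx-\bz\|^2\,\dint\bx,
    \qquad
    \delta(K):=\EE L_K^2-\EE L_{rB^2}^2 .
\end{equation*}
The minimum is attained at the centroid, and
\begin{equation}\label{eqn:delta}
    \EE L_K^2=\frac{I(K)}{2A},\qquad
    \delta(K)=\frac{I(K)-I(rB^2)}{2A},\qquad I(rB^2)=\frac{A^2}{2\pi}.
\end{equation}

\subsection{The ball-segment as extremal body}

The ball-segment is known to maximise the perimeter at given area \cite{BD14}; see
\cite{DT} for higher dimensions. The proof below is of the type used for such
reverse problems. It combines Bonnesen's minimal annulus with a comparison of the
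angle between radius and normal, in the spirit of Borisenko and Drach \cite{BD13}.

\begin{proposition}\label{prop:lens}
    Let $K\subset\RR^2$ be a $1$-ball-convex body and $\gamma:=\arcsin\ell$. Then
    \begin{equation*}
        I(K)\leq I\bigl(\Sg(\ell)\bigr)=(1+2\cos^2\gamma)\,\gamma-3\sin\gamma\cos\gamma .
    \end{equation*}
\end{proposition}

\begin{proof}
    The value of $I(\Sg(\ell))$ is obtained by direct integration. For the
    inequality we may assume that $A<\pi$.

    Approximate $h_K$ uniformly on $\SS^1$ by functions
    $c+\langle\bz,\cdot\rangle$, and move the optimal $\bz$ to the origin. By
    Chebyshev's alternation theorem for trigonometric polynomials \cite{Che}, $h_K$
    then attains its minimum $\rho_-$ and its maximum $\rho_+$ alternately at four
    cyclically ordered points. We have $\rho_->0$. Indeed, otherwise the two minimum
    points are not antipodal, because $K$ has positive width. Sublinearity then
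    gives $h_K\leq0$ on the shorter arc between them, hence $\rho_+\leq0$, which is
    absurd. Thus $\rho_-B^2\subset K\subset\rho_+B^2$, and the radial function
    $\rho(\theta)$ of $K$ is Lipschitz and takes the values $\rho_-$ and $\rho_+$
    alternately at the same four points.

    Fix $\eta\in[1-\rho_-,1)$, put $\lambda:=\sqrt{1-\eta^2}$, and consider the
    increasing function
    \begin{equation*}
        \varphi(s):=\arccos\frac{\lambda^2-s^2}{2\eta s}\quad\text{on $[1-\eta,1+\eta]$},
        \qquad
        \varphi'(s)=\frac{s^2+\lambda^2}{s\sqrt{4s^2-(s^2+\lambda^2)^2}} .
    \end{equation*}
    On $[0,\frac\pi2]$, the inverse of $\varphi$ is the radial function
    $\rho_\lambda$ of $\Sg(\lambda)=B^2(\eta\be_1,1)\cap B^2(-\eta\be_1,1)$.

    Let $\bx\in\partial K$ have polar angle $\theta$ and outer unit normal $\bn$.
    From $\rho_-B^2\subset K\subset B^2(\bx-\bn,1)$ we get $\|\bx-\bn\|\leq\eta$.
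    Hence $\rho\leq1+\eta$ and, for almost every $\theta$,
    \begin{equation*}
        \frac{2\rho^2}{\sqrt{\rho^2+\rho'^2}}=2\langle\bx,\bn\rangle\geq\rho^2+\lambda^2 .
    \end{equation*}
    This says that $|\rho'|\,\varphi'(\rho)\leq1$ wherever $1-\eta<\rho<1+\eta$. For
    $\rho_-\leq s<t\leq\rho_+$, the function $\rho$ crosses $(s,t)$ at least four
    times, so the set $\{s<\rho<t\}$ has measure at least
    $4(\varphi(t)-\varphi(s))$. Let $\rho^*$ be the non-decreasing function on
    $[0,\frac\pi2]$ with $\rho^*(0)=\rho_-$ and
    $4|\{\rho^*\leq t\}|=|\{\rho\leq t\}|$ for all $t$. We have shown that
    \begin{equation}\label{eqn:crossing}
        \theta\mapsto\varphi\bigl(\rho^*(\theta)\bigr)-\theta\quad\text{is non-increasing.}
    \end{equation}

    First take $\eta=1-\rho_-$. The function in \eqref{eqn:crossing} then vanishes
    at $0$, so $\rho^*\leq\rho_\lambda$ and $A\leq V(\lambda)$. This means
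    $h(\ell)\geq1-\rho_-$, and therefore we may also take $\eta=h(\ell)$, that is,
    $\lambda=\ell$. By \eqref{eqn:crossing} there is $\theta_0\in[0,\frac\pi2]$ such
    that $\rho^*\geq\rho_\ell$ to the left of $\theta_0$ and $\rho^*\leq\rho_\ell$ to
    its right. The function $F:=(\rho^*)^2+\rho_\ell^2$ is non-decreasing, and
    $(\rho^*)^2-\rho_\ell^2$ has integral zero because the areas agree. Thus
    \begin{align*}
        I(K)-I\bigl(\Sg(\ell)\bigr)
         & \leq\int_0^{\pi/2}\bigl((\rho^*)^4-\rho_\ell^4\bigr)\,\dint\theta \\
         & =\int_0^{\pi/2}\bigl((\rho^*)^2-\rho_\ell^2\bigr)
        \bigl(F-F(\theta_0)\bigr)\,\dint\theta\leq0 . \qedhere
    \end{align*}
\end{proof}

\subsection{A reverse form of Blaschke's inequality}

Stability versions of \eqref{eqn:blaschke}, such as those of Ambrus and
B\"or\"oczky \cite{AB}, bound the deficit from below. We need an upper bound, and
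ball-convexity plays no role in it. We use the parallel chord movement behind
Blaschke's proof, see \cite{CCG}, and estimate the second derivative along it.

\begin{proposition}\label{prop:reverse}
    Every convex body $K\subset\RR^2$ satisfies
    \begin{equation*}
        p_{4,4}(B^2)-p_{4,4}(K)\leq\frac{\pi(\diam K)^4}{A^3}\,\delta(K).
    \end{equation*}
\end{proposition}

\begin{proof}
    Let $D:=\diam K$ and let $J(K)$ be the integral over $K^3$ of the area of the
    triangle spanned by three points, so that $p_{4,4}(K)=1-4J(K)/A^4$. Place the
    centroid of $K$ at the origin and write
    \begin{equation*}
        K=K_1,\qquad K_t:=\{(x,y):|y-t\,m(x)|\leq g(x)\}\quad\text{for $|t|\leq1$},
    \end{equation*}
    where $x$ ranges over the projection of $K$. Then $K_0$ is a Steiner symmetral
    and $K_{-1}$ is a mirror image of $K$. Each $K_t$ is convex, and
    $\diam K_t\leq D$ because the distance of two moving points is convex in $t$.
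    The centroid of $K_0$ is the origin as well, and
    \begin{equation*}
        I(K)-I(K_0)=M:=\int_{K_t}m(x)^2\,\dint x\,\dint y,
    \end{equation*}
    where $M$ does not depend on $t$.

    Fix distinct $x_1,x_2,x_3$ in the interior of the projection. Put
    $F(\by):=\det(1,x_i,y_i)_{i=1}^3$ and $F_m:=F(m(x_1),m(x_2),m(x_3))$, and let
    \begin{equation*}
        j(t):=\frac12\int_Q\bigl|F(\by)+tF_m\bigr|\,\dint\by,
        \qquad Q:=\prod_{i=1}^3[-g(x_i),g(x_i)] .
    \end{equation*}
    Then $j$ is even, and its integral over $x_1,x_2,x_3$ is $J(K_t)$. All three
    coefficients of the linear form $F$ are non-zero, so the image under $F$ of
    Lebesgue measure on $Q$ has a continuous density $f$. Hence
    $j''(t)=F_m^2f(-tF_m)$. The affine substitution $\by\mapsto(\alpha,\beta,w)$
    defined by
    \begin{equation*}
        y_i+t\,m(x_i)=\alpha+\beta x_i\quad(i=1,2),\qquad w=F(\by)+tF_m,
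    \end{equation*}
    has Jacobian $\pm1$. Therefore $f(-tF_m)$ is the measure of the set of all
    $(\alpha,\beta)$ with $x_1,x_2,x_3\in P$, where
    $P=P(\alpha,\beta):=\{x:(x,\alpha+\beta x)\in K_t\}$. This is an interval of
    length $|P|\leq D(1+\beta^2)^{-1/2}$.

    The integral of $F_m^2$ over $P^3$ is $3!$ times the Gram determinant of the
    functions $1,x,m$ in $L^2(P)$. The Gram determinant of $1,x$ is $|P|^4/12$, so
    this integral is at most $\frac12|P|^4\int_Pm^2$. For fixed $\beta$, the
    integral of $\int_Pm^2$ over $\alpha$ equals $M$. By Tonelli's theorem,
    \begin{equation*}
        \int j''(t)\,\dint x_1\dint x_2\dint x_3
        \leq\frac{D^4M}2\int_\RR\frac{\dint\beta}{(1+\beta^2)^2}=\frac\pi4D^4M .
    \end{equation*}
    Since $j(1)-j(0)=\int_0^1(1-t)j''(t)\,\dint t$, we obtain
    \begin{equation*}
        J(K)-J(K_0)\leq\frac\pi8D^4\bigl(I(K)-I(K_0)\bigr).
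    \end{equation*}
    Now sum this inequality along a sequence of successive Steiner symmetrals that
    converges to $rB^2$, see \cite[Sec.~10.3]{Sch}. The diameters stay at most $D$,
    and $I$ and $J$ are continuous. So the inequality holds with $rB^2$ in place of
    $K_0$, and the claim follows from \eqref{eqn:delta}.
\end{proof}

\section{The minimal value}\label{sec:min}

Throughout this section, $K\subset\RR^2$ is $1$-ball-convex and $A<\pi$.

\subsection{Comparison with the disc of the same area}

\begin{lemma}\label{lem:disc}
    For $0<r\leq1$ we have $G(rB^2)\leq G_0\,r$.
\end{lemma}

\begin{proof}
    For even $k\geq2$, the coefficients in \eqref{eqn:series} satisfy
    \begin{equation*}
        \frac{c_{k+1}}{c_k}=\frac{(k+2)^2}{(k+1)(k+3)}\cdot\frac{(k+4)^2}{(k+3)(k+5)}
        \cdot\frac{(k+6)^2}{(k+5)(k+7)}\cdot\frac{(k+4)(k+8)}{(k+5)^2}>1 .
    \end{equation*}
    Hence
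    \begin{equation*}
        G_0-\frac{G(rB^2)}r=\frac{768}{\pi^2}\sum_{k\geq2\text{ even}}
        \bigl(c_{k+1}(1-r^k)-c_k(1-r^{k-1})\bigr)\geq0 . \qedhere
    \end{equation*}
\end{proof}

The next lemma reverses Theorem~\ref{thm:max}. The idea is to apply
\eqref{eqn:riesz} to a parabola minus the kernel.

\begin{lemma}\label{lem:G-upper}
    We have $G(K)\leq G_0\,r+bA^{-2}\delta(K)$ for a number $b=b(A)>0$ such that
    \begin{equation*}
        b\leq48\,r^{8/3}\quad\text{always},\qquad
        b\leq6.76\,A^{3/2}\quad\text{if $0.3\leq A\leq2.5$.}
    \end{equation*}
\end{lemma}

\begin{proof}
    The function
    \begin{equation*}
        U(t):=V(t)+4t^3h(t)=16\int_0^ts^2h(s)\,\dint s
    \end{equation*}
    increases from $0$ to $\pi$ on $[0,1]$. Define $\tau$ by $U(\tau)=A$ and put
    $b:=48\tau^4$. The derivative of $t(A-V)/h$ is $(A-U)/h^3$, so this function is
    maximal at $\tau$, where it equals $4\tau^4$. Using $a(v)\geq v$, we find
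    \begin{equation*}
        \Psi_A'(t)\leq\frac{24t^2}{h(t)}\bigl(A-V(t)\bigr)\leq2bt .
    \end{equation*}
    Thus \eqref{eqn:riesz} applies to $W(t):=bt^2-\Psi_A(t)$ and gives
    $G(K)\leq G(rB^2)+bA^{-2}\delta(K)$. Now apply Lemma~\ref{lem:disc}.

    To bound $b$, note that
    $U(\tau)/\tau^3=16\int_0^1s^2\sqrt{1-\tau^2s^2}\,\dint s$ is positive,
    decreasing and concave in $\tau$, with value $\pi$ at $\tau=1$. Hence
    $\pi\tau^3\leq A$, which is the first bound. It also follows that
    $bA^{-3/2}=48\,\tau^{-1/2}(U(\tau)/\tau^3)^{-3/2}$ is log-convex in $\tau$. We
    have $U(\sin\phi)=2\phi-\frac12\sin4\phi$. At $\phi=\frac\pi8$ and
    $\phi=\frac\pi3$ this gives $A=0.285\ldots$ and $A=2.527\ldots$, with
    $bA^{-3/2}=6.751\ldots$ and $6.719\ldots$, respectively. This proves the second
    bound.
\end{proof}

\subsection{The moment of inertia of the ball-segment}

We regard $\cI(A):=I(\Sg(\ell))$ as a function of $A=V(\ell)$ and set
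$\cE(A):=\cI(A)-A^2/(2\pi)$. By Proposition~\ref{prop:lens} and \eqref{eqn:delta},
\begin{equation}\label{eqn:delta-E}
    \EE L_K^2\leq\frac{\cI(A)}{2A}\qquad\text{and}\qquad\delta(K)\leq\frac{\cE(A)}{2A}.
\end{equation}

\begin{lemma}\label{lem:E}
    The following estimates hold.
    \begin{enumerate}
        \item[(a)] If $\ell\leq\frac35$, then $\cI(A)\leq0.231\,A\ell^2$.
        \item[(b)] If $\ell\geq\frac35$ and $r\leq0.86$, then
              $\cE(A)\leq\min\{0.034A,\ 0.0733-0.0249A\}$.
        \item[(c)] If $\ell\geq\frac35$, then
              $\cE(A)\leq\frac12\bigl(\frac\pi8-\frac1\pi\bigr)(\pi-A)^2$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    With $\ell=\sin\gamma$ we have $A=2\gamma-\sin2\gamma$, and differentiation gives
    \begin{equation*}
        \cI'(A)=1-\gamma\cot\gamma,\qquad\cI''(A)=\frac{V(\ell)}{8\ell^4}.
    \end{equation*}

    (a) The derivative of $\cI'$ with respect to $\ell$ is
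    $V/(2\ell^2h)=\frac23\ell+\cdots$, a series with non-negative coefficients. So
    $\cI'/\ell^2$ is increasing. On the other hand,
    \begin{equation*}
        \frac1{\ell^2}\,\frac{\dint(A\ell^2)}{\dint A}=\frac53-\frac{\psi(\ell)}{2\ell^3}
    \end{equation*}
    is positive and decreasing. Hence the quotient of the derivatives of $\cI$ and
    $A\ell^2$ is increasing. Both functions vanish at $A=0$, so $\cI/(A\ell^2)$ is
    increasing too. At $\ell=\frac35$ it equals $0.23090\ldots$.

    (b) By the series of $V$, the function $V(\ell)/\ell^4$ is convex. Its values at
    $0.6$ and $0.979$ are $2.523\ldots$ and $2.538\ldots$, both less than
    $8/\pi=2.546\ldots$. Thus $\cE$ is concave on $[V(0.6),V(0.979)]$. This interval
    contains the stated range, because $V(0.979)=2.331\ldots>0.86^2\pi$. It also
    contains the two points
    \begin{align*}
        \gamma & =\tfrac\pi4:       & A & =0.57079\ldots, & \cE & =0.01894\ldots, & \cE' & =0.03291\ldots,  \\
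        \gamma & =\tfrac{5\pi}{12}: & A & =2.11799\ldots, & \cE & =0.02041\ldots, & \cE' & =-0.02492\ldots.
    \end{align*}
    The tangents at these points lie below $0.0002+0.033A$ and $0.0733-0.0249A$,
    respectively. Since $A>0.3$, the claim follows.

    (c) By convexity, $V(\ell)/\ell^4\leq\pi$ on $[\frac35,1]$, so
    $\cE''\leq\frac\pi8-\frac1\pi$ there. Moreover, $\cE(\pi)=\cE'(\pi)=0$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:min}}

We show that $p_{4,4}^1(K)>p_{4,4}^1(B^2)$ whenever $A<\pi$. In the first two cases
below we prove that $G(K)<0.376$. This suffices, since \eqref{eqn:blaschke} then
gives
\begin{equation*}
    p_{4,4}^1(K)=p_{4,4}(K)-G(K)>\tfrac23-0.376>0.29>p_{4,4}^1(B^2).
\end{equation*}

\emph{Case 1: $\ell\leq\frac35$.} Let $t\leq\ell$ and $z:=(V(t)/A)^{1/3}$. Since
$V(t)/t^3$ is increasing, $z\leq t/\ell$. By \eqref{eqn:Psi-int} and the last claim
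of Lemma~\ref{lem:a}, we have $\Psi_A\leq6AV-4V^2$ on $[0,\ell]$. The maximum of
$6z-4z^4$ is $\frac92(\frac38)^{1/3}<3.25$, and so
\begin{equation*}
    A^{-2}\Psi_A(t)\leq z^2(6z-4z^4)\leq3.25\,t^2/\ell^2 .
\end{equation*}
Now \eqref{eqn:delta-E} and Lemma~\ref{lem:E}\,(a) give
$G(K)\leq\frac12\cdot3.25\cdot0.231<0.376$.

\emph{Case 2: $\ell\geq\frac35$ and $r\leq0.86$.} Here $0.327<A<2.33$ and $r>0.32$.
Since $6.76/\sqrt\pi<3.82$, Lemma~\ref{lem:G-upper} and \eqref{eqn:delta-E} yield
\begin{equation*}
    G(K)\leq0.416\,r+\frac{3.82}{r}\cdot\frac{\cE(A)}{2A}.
\end{equation*}
Inserting the two bounds of Lemma~\ref{lem:E}\,(b), we obtain
\begin{equation*}
    G(K)\leq0.416\,r+\frac{0.065}r
    \qquad\text{and}\qquad
    G(K)\leq0.416\,r+\frac{0.045}{r^3}-\frac{0.047}r .
\end{equation*}
Both right-hand sides are convex on $(0,1]$. The first equals $0.336\ldots$ at
$r=0.32$ and $0.3704$ at $r=0.65$. The second equals $0.361\ldots$ at $r=0.65$ and
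$0.373\ldots$ at $r=0.86$. Hence $G(K)<0.376$.

\emph{Case 3: $0.86\leq r<1$.} We have $\ell\geq r>\frac35$, so \eqref{eqn:delta-E}
and Lemma~\ref{lem:E}\,(c) give
\begin{equation*}
    \delta(K)\leq\frac{\pi^2-8}{32}\Bigl(1+\frac1r\Bigr)^2(1-r)^2\leq0.274\,(1-r)^2 .
\end{equation*}
By Lemma~\ref{lem:G-upper} and Proposition~\ref{prop:reverse} with $\diam K\leq2$,
\begin{align*}
    p_{4,4}^1(K)-p_{4,4}^1(B^2)
     & =G_0-G(K)-\bigl(p_{4,4}(B^2)-p_{4,4}(K)\bigr)                                     \\
     & \geq G_0(1-r)-\Bigl(\frac{48}{\pi^2r^{4/3}}+\frac{16}{\pi^2r^6}\Bigr)\delta(K).
\end{align*}
The last bracket is decreasing in $r$ and equals $9.95\ldots$ at $r=0.86$. So the
right-hand side is at least $(1-r)(0.415-10\cdot0.274\cdot0.14)>0$.

This proves the lower bound and its equality case. In the proof of
Theorem~\ref{thm:max} we saw that $\Psi_A>0$ on $(0,r]$ for $r<1$. Together with
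$G_0>0$, this shows that $G(rB^2)>0$ for all $r\in(0,1]$, and
Theorem~\ref{thm:max} gives
$p_{4,4}^1(K)\leq p_{4,4}^1(rB^2)<p_{4,4}(B^2)$. Finally, by \eqref{eqn:series},
$G(rB^2)$ is continuous on $(0,1]$ and tends to $0$ as $r\downarrow0$. Hence every
value in the stated interval is attained by a disc. \qed

\section{The ball-convex analogue of affine surface area}\label{sec:as}

Let $K\subset\RR^d$ be $1$-ball-convex, let $r:=r_K$, let $\sigma$ be the uniform
probability measure on $\SS^{d-1}$, and let $\omega$ be the area of $\SS^{d-1}$. The
principal radii of curvature $\rho_i(\bu)\in[0,1]$, that is, the eigenvalues of the
Hessian of $h_K$ on $\bu^\perp$, exist for almost all $\bu\in\SS^{d-1}$. By
\cite{AAC},
\begin{equation}\label{eqn:as-sphere}
    \as^1(K)=\omega\int\prod_{i=1}^{d-1}\bigl(\rho_i^d(1-\rho_i)\bigr)^{\frac1{d+1}}\,\dint\sigma .
\end{equation}
Put $\alpha:=\frac{d-1}{d+1}$, and let $s(\bu)\leq m(\bu)$ be the geometric and the
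arithmetic mean of the $\rho_i(\bu)$. The classical affine surface area of $K$ is
$\omega\int s^{d\alpha}\,\dint\sigma$, so the affine isoperimetric inequality
\cite[Sec.~10.5]{Sch} reads
\begin{equation}\label{eqn:affine-iso}
    \int s^{d\alpha}\,\dint\sigma\leq r^{d\alpha}.
\end{equation}
As $K$ is a summand of $B^d$, its support function is $C^{1,1}$ on the sphere, and
$m=h_K+\frac1{d-1}\Delta_{\SS^{d-1}}h_K$ almost everywhere. By Urysohn's inequality,
\begin{equation}\label{eqn:urysohn}
    w:=\int m\,\dint\sigma=\int h_K\,\dint\sigma\geq r,
    \quad\text{with equality only for balls.}
\end{equation}
We use \eqref{eqn:affine-iso} for small bodies and \eqref{eqn:urysohn} for large
ones. The idea of bounding $\as^1$ through the mean width is from \cite{AAC}.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
    Let $f(t):=(t^d(1-t))^\alpha$, so that $\as^1(rB^d)=\omega f(r)$. This function
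    increases strictly up to $t_*:=\frac d{d+1}$ and then decreases strictly. By the
    inequality of arithmetic and geometric means, the integrand in
    \eqref{eqn:as-sphere} is at most
    \begin{equation}\label{eqn:amgm}
        s^{d\alpha}(1-m)^\alpha\leq\min\{f(s),f(m)\}.
    \end{equation}

    Suppose that $r\geq t_*$. The function $t^d(1-t)$ is concave on $[t_*,1]$, and
    hence so is $f$. Therefore $\bar f(t):=f(\max\{t,t_*\})$ is a concave
    non-increasing majorant of $f$ on $[0,1]$. By Jensen's inequality and
    \eqref{eqn:urysohn},
    \begin{equation*}
        \omega^{-1}\as^1(K)\leq\int\bar f(m)\,\dint\sigma\leq\bar f(w)\leq f(r).
    \end{equation*}
    Equality forces $w=r$, and then $K$ is a ball.

    Suppose that $r<t_*$, and define $\Phi$ on $[0,1]$ by
    $\Phi(t^{d\alpha}):=f(t)$. Then
    \begin{equation*}
        \Phi'(t^{d\alpha})=(1-t)^\alpha-\frac td(1-t)^{\alpha-1}
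    \end{equation*}
    is strictly decreasing in $t$, and positive for $t<t_*$. So $\Phi$ is strictly
    concave, and by Jensen's inequality and \eqref{eqn:affine-iso},
    \begin{equation*}
        \omega^{-1}\as^1(K)\leq\int\Phi(s^{d\alpha})\,\dint\sigma
        \leq\Phi\Bigl(\int s^{d\alpha}\,\dint\sigma\Bigr)\leq\Phi(r^{d\alpha})=f(r).
    \end{equation*}
    Equality forces $s=r$ almost everywhere and then, by \eqref{eqn:amgm}, also
    $m=r$ almost everywhere. Hence $w=r$, and $K$ is a ball.
\end{proof}

\section{Closing discussion}\label{sec:discussion}

Theorem~\ref{thm:max} finds the maximiser for every area, whereas
Theorem~\ref{thm:min} gives the minimum over all areas only.
Proposition~\ref{prop:lens} supports the following special case of
\cite[Question~8.3]{BBF}, which we have not been able to settle.

\begin{question}[the minimiser at given area]
    Is $p_{4,4}^1(K)\geq p_{4,4}^1(\Sg(\ell))$ for every $1$-ball-convex body
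    $K\subset\RR^2$ of area $V(\ell)$?
\end{question}

\begin{remark}[larger radii]
    In \cite{BBF} the question is posed for $p_{4,4}^R$ with any $R\geq1$, the
    bodies still being $1$-ball-convex. In that generality the answer is negative.
    Let $T$ be the $1$-ball-convex hull of a regular triangle. As its side tends to
    $0$, we have $p_{4,4}(T)\to\frac23$. By the equality case of
    \eqref{eqn:blaschke} and compactness modulo affine maps, $p_{4,4}$ is bounded
    away from $\frac23$ on centrally symmetric bodies. So a small $T$ has a strictly
    smaller value of $p_{4,4}$ than the ball-segment of the same area. Since
    $p_{4,4}^R\to p_{4,4}$ as $R\to\infty$, the same holds for $p_{4,4}^R$ with $R$
    large.
\end{remark}

In the plane, the isoperimetric inequality for $\as^R$ is obtained in \cite{BBF} as a
limit of a Groemer-type inequality for the expected area of the ball-convex hull of
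$n$ random points. Our proof of Theorem~\ref{thm:as} bypasses that inequality, and it
does not decide whether it holds for $d\geq3$ and $n\geq3$.

\end{document}
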